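\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\mcg}{\mathcal{M}}
\newcommand{\dq}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finitely presented quandles and their subquandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Higman's embedding theorem for quandles: a finitely generated quandle embeds in a finitely presented one if and only if it is recursively presented. The larger quandle can be chosen connected and two-generated, and solvability of the word problem can be preserved. We also determine the finitely generated subquandles of finitely presented Dehn quandles. It follows that the quandle of a single knotted surface in the $4$-sphere contains all finitely presented quandles, and that no Markov property of quandles is decidable. The underlying criterion for finite presentability is also applied to one-relator quandles, and gives an explicit presentation of the Dehn quandle of a closed orientable surface of any genus at least three.
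\end{abstract}

\maketitle

\section{Introduction}

Quandles were introduced by Joyce \cite{Joyce} and Matveev \cite{Matveev} as an algebraic form of the Reidemeister moves. Their axioms also describe conjugation in a group. The quandle of a link or of a knotted surface is read from a diagram as a finite presentation. One would therefore like to know which quandles are finitely presented, what such quandles can contain, and what can be decided from a presentation. For groups, the last two questions are answered by the theorems of Higman \cite{Higman} and of Adian and Rabin (see \cite{Miller}).
\par

Less is known for quandles. Fenn and Rourke \cite{FR} proved a Tietze theorem, and subquandles of free quandles are free \cite{IKK}. Belk and McGrail \cite{BM} found a finitely presented quandle with unsolvable word problem. Isomorphism of countable quandles is Borel complete \cite{BTM}. Unsolvable problems about groups of higher-dimensional knots are treated in \cite{GGS}.
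\par

The starting point of this paper is the work of Dhanwani, Raundal and Singh \cite{DRS}, who proposed the development of a combinatorial quandle theory. They studied the Dehn quandle $\dq(S^G)$, which consists of the conjugates of a subset $S$ of a group $G$. They proved that it is finitely presented when $G=\langle S\mid R\rangle$ is a finite presentation and the generators have finitely generated centralisers. They also found presentations for spherical Artin groups, and for the quandle $\dq_g^{ns}$ of non-separating curves on a closed surface of genus $g\le 2$. The torus had been treated by Niebrzydowski and Przytycki \cite{NP}, and cords in the plane and the sphere by Kamada and Matsumoto \cite{KM}. In higher genus, Nosaka \cite{Nosaka} gave presentations of the related central extensions of mapping class groups.
\par

Embedding theorems for groups do not apply to quandles directly. A quandle need not embed in a group. Even when it does, a conjugacy class in a finitely presented group need not be a finitely presented quandle (Example \ref{ex-notfp}). One has to control a group and the stabilisers of its action at the same time. We do this by realising the given quandle as the set of neighbours of a vertex in a Bass--Serre tree. The difficult group-theoretic input is quoted from the literature and is stated where it is used. We do not address the conjecture of \cite{DRS} on general Artin groups.
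\par

The paper is arranged as follows. Section \ref{sec-aug} gives a necessary and sufficient condition for finite presentability (Theorem \ref{thm-criterion}), which includes the converse of the result of \cite{DRS} mentioned above. Section \ref{sec-higman} contains the main result (Theorem \ref{thm-main}). It determines the finitely generated subquandles of finitely presented quandles, of finitely presented Dehn quandles, and of finitely presented quandles with solvable word problem. We deduce the existence of a universal knotted surface (Theorem \ref{thm-universal}) and an Adian--Rabin theorem (Theorem \ref{thm-rabin}). In Section \ref{sec-one}, we show that one-relator quandles satisfy a Freiheitssatz, have solvable word problem and are coherent (Theorem \ref{thm-one}). In Section \ref{sec-surfaces}, we present $\dq_g^{ns}$ for every $g\ge3$, using the Artin relations and at most five further relations (Theorem \ref{thm-surface}).

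\section{Presentations of augmented quandles}\label{sec-aug}

\subsection{Preliminaries}

All quandles are non-empty and right distributive. The conjugation quandle $\Conj(G)$ of a group $G$ has the operation $x*y=yxy^{-1}$, and a Dehn quandle $\dq(S^G)$ is a subquandle of it. A quandle is \emph{connected} if the maps $x\mapsto x*y$ generate a transitive group.

If a quandle $X$ is generated by $S$, then the free group $F(S)$ acts on $X$ by automorphisms through
$$s_1^{e_1}s_2^{e_2}\cdots s_k^{e_k}\cdot x=x*^{e_k}s_k*^{e_{k-1}}\cdots *^{e_1}s_1,\qquad e_i=\pm1,$$
where the right side is associated from the left. Every element of $X$ has the form $w\cdot s$. Hence every relation can be written as $w\cdot s=t$ with $w\in F(S)$ and $s,t\in S$. A presentation of a quandle or a group is \emph{recursive} if its generators are indexed by an initial segment of $\mathbb N$ and its relations form a recursively enumerable set.

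Following \cite{Joyce}, a quandle \emph{augmented over} a group $G$ is a left $G$-set $X$ with a map $\eps:X\to G$ such that
$$\eps(g\cdot x)=g\eps(x)g^{-1}\quad\text{and}\quad \eps(x)\cdot x=x.$$
Its operation is $x*y=\eps(y)\cdot x$. If $S\subseteq X$ meets every orbit and $\eps(S)$ generates $G$, then $S$ generates $X$. We use three kinds of examples.
\begin{itemize}
\item The Dehn quandle $\dq(S^G)$ is augmented over $G$ by inclusion. Its stabilisers are centralisers.
\item Any quandle $X$ is augmented over its enveloping group
$$\Env(X)=\langle e_x,\ x\in X\mid e_{x*y}=e_ye_xe_y^{-1}\rangle$$
by $\eps(x)=e_x$ and $e_y\cdot x=x*y$. If $X$ embeds in some $\Conj(G)$, then this $\eps$ is injective.
\item If $H_i\le G$ and $z_i$ lies in the centre of $H_i$, then $\bigsqcup_i G/H_i$ is augmented over $G$ by $\eps(gH_i)=gz_ig^{-1}$.
\end{itemize}

Let $X=\langle S\mid w_j\cdot s_j=t_j,\ j\in J\rangle$. By \cite[Theorem 5.1.7]{Winker},
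$$\Env(X)=\langle S\mid w_js_jw_j^{-1}=t_j,\ j\in J\rangle.$$
The \emph{graph of the presentation} has vertex set $S$. It has a loop labelled $s$ at each vertex $s$, and an edge labelled $w_j$ from $s_j$ to $t_j$ for each $j$. The label of a path is the product in $\Env(X)$ of the labels of its edges, taken from right to left, with a label inverted when the edge is traversed backwards. The next lemma is essentially known; compare \cite{Eisermann,FR}.

\begin{lemma}\label{lem-graph}
For $s,t\in S$ and $g,h\in\Env(X)$, we have $g\cdot s=h\cdot t$ if and only if $h^{-1}g$ is the label of a path from $s$ to $t$. Thus the orbits of $\Env(X)$ correspond to the components of the graph, and the stabiliser of $s$ consists of the labels of closed paths at $s$.
\end{lemma}

\begin{proof}
Let $Y$ be the quotient of $\Env(X)\times S$ by the identifications $(g\ell,s)\sim(g,t)$, where $g$ is arbitrary and $\ell$ labels an edge from $s$ to $t$. Each such label satisfies $\ell s\ell^{-1}=t$, so $\eps(g,s)=gsg^{-1}$ is well defined on $Y$. The loops give $\eps(y)\cdot y=y$. Hence $Y$ is augmented over $\Env(X)$.

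The elements $(1,s)$ satisfy the defining relations of $X$. We therefore have a homomorphism $X\to Y$ with $w\cdot s\mapsto(w,s)$. Its inverse is $(g,s)\mapsto g\cdot s$.
\end{proof}

\subsection{A criterion for finite presentability}

For Dehn quandles, the first part of the following theorem is \cite[Theorem 3.1]{DRS}.

\begin{theorem}\label{thm-criterion}
Let $X$ be augmented over $G$, and suppose that $\eps(X)$ generates $G$.
\begin{enumerate}[(1)]
\item Let $S\subseteq X$ contain a set $S_0$ of orbit representatives, and let $G=\langle S\mid R\rangle$ be a presentation in which $s$ stands for $\eps(s)$. For $s\in S_0$, let $A_s\subseteq F(S)$ represent generators of the stabiliser of $s$. For $t\in S\setminus S_0$, choose $s_t\in S_0$ and $w_t\in F(S)$ with $w_t\cdot s_t=t$. Then $X$ has the presentation with generators $S$ and relations
$$r\cdot s=s\quad(r\in R,\ s\in S),\qquad h\cdot s=s\quad(s\in S_0,\ h\in A_s),\qquad w_t\cdot s_t=t.$$
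\item Suppose that $G$ is finitely presented. Then $X$ is finitely presented if and only if $G$ has finitely many orbits on $X$ and all stabilisers are finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Y$ be the quandle with this presentation. Each $r\in R$ acts on $Y$ by an automorphism fixing all generators. Hence the action of $F(S)$ on $Y$ factors through $G$, and the natural surjection $Y\to X$ is $G$-equivariant. By the third family of relations, every orbit of $Y$ meets $S_0$. By the second, each $s\in S_0$ has the same stabiliser in $Y$ as in $X$. So $Y\to X$ is bijective.

(2) If the conditions hold, all the sets in (1) can be chosen finite. Conversely, let $X$ be finitely presented. By Lemma \ref{lem-graph}, $\Env(X)$ acts with finitely many orbits and finitely generated stabilisers. This action factors through the surjection $\Env(X)\to G$, $e_x\mapsto\eps(x)$. Hence $G$ has the same two properties.
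\end{proof}

\begin{corollary}\label{cor-dehn}
Let $G=\langle S\mid R\rangle$ be a finite presentation. Then $\dq(S^G)$ is finitely presented if and only if $\C_G(s)$ is finitely generated for every $s\in S$.
\end{corollary}

\begin{example}\label{ex-notfp}
Let $F$ be a free group of rank two and $\chi:F\to\Z$ a surjection. Let $G=(F\times\Z)\rtimes\langle s\rangle$, where $s$ acts by $(w,n)\mapsto(w,n+\chi(w))$. Then $G$ is finitely presented, but $\C_G(s)=\ker\chi\times\Z\times\langle s\rangle$ is not finitely generated. For any finite generating set $S$ containing $s$, the quandle $\dq(S^G)$ is finitely generated and not finitely presented.
\end{example}

\section{Subquandles of finitely presented quandles}\label{sec-higman}

\subsection{The embedding theorem}

\begin{theorem}\label{thm-main}
Let $X$ be a finitely generated quandle.
\begin{enumerate}[(1)]
\item $X$ embeds in a finitely presented quandle if and only if $X$ is recursively presented.
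\item $X$ embeds in a finitely presented Dehn quandle if and only if $X$ is recursively presented and embeds in the conjugation quandle of some group.
\item $X$ embeds in a finitely presented quandle with solvable word problem if and only if $X$ has solvable word problem.
\end{enumerate}
In each case, the larger quandle can be chosen to be connected and generated by two elements.
\end{theorem}

We use two embedding theorems for groups. Part (1) needs only the first. Recall that $A\le B$ is \emph{malnormal} if $A\cap bAb^{-1}=1$ for all $b\in B\setminus A$.
\begin{itemize}
\item[(H)] (Higman \cite{Higman}) A recursively presented group, possibly with infinitely many generators, embeds in a finitely presented group.
\item[(W)] (Wagner \cite{Wagner}) A finitely generated recursively presented group $A$ embeds as a malnormal undistorted subgroup of a finitely presented group $B$. If $A$ has solvable word problem, then $B$ can be chosen to have solvable word problem.
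\end{itemize}

We fix the following notation for the next two lemmas.
\begin{itemize}
\item $X$ is a countable quandle augmented over a countable group $G$.
\item $\deg:G\to\Z$ is a homomorphism with $\deg\eps(x)=1$ for all $x\in X$.
\item $x_i$, for $i\in I$, are orbit representatives, and $z_i=\eps(x_i)$.
\item $H_i$ is the stabiliser of $x_i$, and $K_i=H_i\cap\ker(\deg)$.
\end{itemize}
The element $z_i$ is central in $H_i$ and has degree one. Therefore
$$H_i=\langle z_i\rangle\times K_i\quad\text{and}\quad\langle z_i\rangle\cong\Z.$$
We call these data \emph{effective} if $I$ is an initial segment of $\mathbb N$, the group $G$ is recursively presented, and an algorithm, given $i$, computes a word for $z_i$ and enumerates words generating $K_i$.

The groups $K_i$ may be infinitely generated. We first place them in a single finitely generated group, by a construction of the type introduced by Higman, Neumann and Neumann \cite{HNN}. Let $K$ be the abstract free product of the $K_i$. List generators of all its factors as $k_1,k_2,\ldots$, with repetitions allowed. Put $P=K*F(a,b)$ and
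$$L=\langle P,c\mid c\,a^nba^{-n}\,c^{-1}=k_n\,b^nab^{-n}\ \text{ for } n\ge1\rangle.$$

\begin{lemma}\label{lem-hnn}
The group $L$ contains $K$ and is generated by $a,b,c$. For $l\in L$, the intersection $K_i\cap lK_jl^{-1}$ is trivial unless $i=j$ and $l\in K_i$.
\end{lemma}

\begin{proof}
Let $\pi:P\to F(a,b)$ be the retraction killing $K$. It maps the families $(a^nba^{-n})_{n\ge1}$ and $(k_nb^nab^{-n})_{n\ge1}$ to free families. Hence each of them freely generates a subgroup of $P$ on which $\pi$ is injective. Thus $L$ is an HNN extension of $P$. Its relations express every $k_n$ in terms of $a,b,c$.

A non-trivial element of $K$ lies in $\ker\pi$, so it is not conjugate in $P$ into an associated subgroup. It therefore fixes exactly one vertex of the Bass--Serre tree of $L$. So $K_i\cap lK_jl^{-1}\neq1$ forces $l\in P$. The conclusion follows because the $K_i$ are factors in a free product decomposition of $P$.
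\end{proof}

Let $H=\langle z\rangle\times L$, where $z$ has infinite order. Form the graph of groups with two vertex groups $G$ and $H$, joined by one edge for each $i\in I$. The $i$-th edge group is $H_i$. It maps to $G$ by inclusion, and to $H$ by $z_i\mapsto z$ and $K_i\hookrightarrow L$. Let $G_1$ be the fundamental group of this graph of groups. For any group $\Gamma$ containing $H$, we regard $\Gamma/H$ as a quandle with $\eps(gH)=gzg^{-1}$.

\begin{lemma}\label{lem-tree}
The quandle $X$ embeds in $G_1/H$. If $\eps:X\to G$ is injective, then $\C_{G_1}(z)=H$.
\end{lemma}

\begin{proof}
The Bass--Serre tree of $G_1$ is bipartite, with vertex sets $G_1/G$ and $G_1/H$. Let $v$ be the base vertex with stabiliser $G$. As a $G$-set, the set of neighbours of $v$ is $\bigsqcup_iG/H_i\cong X$. The neighbour corresponding to $x_i$ is $t_iH$, where $t_i$ is the stable letter of the $i$-th edge. Since $\eps(t_iH)=t_izt_i^{-1}=z_i$, the injection $X\to G_1/H$ is $G$-equivariant and commutes with $\eps$. Hence it is a quandle homomorphism.

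Now let $\eps$ be injective on $X$. By equivariance, $\eps$ is injective on the neighbours of each vertex in $G_1/G$. We show that it is injective on $G_1/H$, which is equivalent to $\C_{G_1}(z)=H$.

Suppose that $p\neq p'$ in $G_1/H$ and $\eps(p)=\eps(p')=\zeta$. Then $\zeta$ fixes the geodesic from $p$ to $p'$. Let $p,v_1,p_1$ be its first three vertices. As $p$ and $p_1$ are distinct neighbours of $v_1$, we have $\eps(p_1)\neq\zeta$. In particular $p_1\ne p'$, and so $\zeta$ fixes two distinct edges at $p_1$.

The edges at the vertex $H$ are indexed by $\bigsqcup_iL/K_i$, and their stabilisers are the groups $\langle z\rangle\times lK_il^{-1}$. By Lemma \ref{lem-hnn}, the stabilisers of two distinct edges meet in $\langle z\rangle$. It follows that $\zeta=\eps(p_1)^k$ for some $k$. Translating $v_1$ to $v$, we may assume that $p,p_1\in X$. Taking degrees in $G$ then gives $k=1$, a contradiction.
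\end{proof}

The last lemma uses small cancellation over a free product. Let $\Gamma$ have a finite presentation with generators $g_1,\ldots,g_m$, and let $z\in\Gamma$. In $\Gamma*\langle t\rangle$, put $y=tzt^{-1}$ and
$$W_j=z^{100j+3}\,y\,z^{100j+4}\,y\cdots y\,z^{100j+102}\qquad(0\le j\le m).$$
Let $\Gamma^z$ be the quotient of $\Gamma*\langle t\rangle$ by the relators
$$R_0=t^{-1}W_0,\qquad R_j=g_j^{-1}\,y\,W_j\,y\quad(1\le j\le m).$$

\begin{lemma}\label{lem-sc}
The group $\Gamma^z$ is finitely presented and is generated by $z$ and $y$. It is trivial if $\Gamma$ is trivial. If $z$ has infinite order, then the following hold.
\begin{enumerate}[(1)]
\item $\Gamma$ embeds in $\Gamma^z$ as an undistorted subgroup.
\item $\C_{\Gamma^z}(z)=\C_\Gamma(z)$.
\item If $\Gamma$ has solvable word problem, then so does $\Gamma^z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relators express $t$ and all the $g_j$ in terms of $z$ and $y$. This proves the first two assertions.

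Let $z$ have infinite order. Each relator, once cyclically reduced, has at least $398$ syllables. Call the displayed powers of $z$ in the $W_j$, and their inverses, \emph{markers}. The markers occurring in the cyclic words $R_j^{\pm1}$ are pairwise distinct and differ from $z^{\pm1}$. Besides markers and the syllables $t^{\pm1},z^{\pm1}$, each of these words has at most one other syllable. It is $g_j^{\mp1}$, or $z^{\pm2}$ if $g_j=1$.

Suppose that two elements of the symmetrised set of relators have a common initial segment of $30$ syllables. At least three interior syllables of this segment are markers of the first word, and so one of them is also a marker of the second. This marker determines the cyclic word and the position in it. Hence the two elements are equal. Thus every piece has fewer than $30<398/6$ syllables, and the condition $C'(1/6)$ holds.

By \cite[Chapter V, \S9]{LS}, the free factors embed in such a quotient. The quotient is also hyperbolic relative to the factors \cite{Pankratev,Osin}. In a finitely generated relatively hyperbolic group, a peripheral subgroup $\Gamma$ is undistorted, and $\Gamma\cap g\Gamma g^{-1}$ is finite for $g\notin\Gamma$. Moreover, the word problem is solvable if it is solvable in the peripheral subgroups. For these facts, see \cite[Proposition 2.36 and \S5.1]{Osin}. They give (1), (2) and (3).
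\end{proof}

\begin{proposition}\label{prop-effective}
If the data of $X$ are effective, then $X$ embeds in a connected quandle that has a finite presentation with two generators.
\end{proposition}

\begin{proof}
The relations among the listed generators of $K_i$ are those holding in $G$, so they can be enumerated uniformly in $i$. Hence $K$, $L$ and $G_1$ are recursively presented. By (H), $G_1$ embeds in a finitely presented group $G_2$. Put $G_3=G_2^{\,z}$. Lemmas \ref{lem-tree} and \ref{lem-sc} give embeddings
\begin{equation}\label{eq-chain}
X\hookrightarrow G_1/H\hookrightarrow G_2/H\hookrightarrow G_3/H.
\end{equation}
The group $G_3$ is generated by $\eps(H)=z$ and $\eps(tH)=y$, and it acts transitively on $G_3/H$. Hence this quandle is connected and is generated by $H$ and $tH$. The stabiliser $H$ is generated by $z,a,b,c$. Theorem \ref{thm-criterion}(1) now gives a finite presentation on the two generators.
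\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The relations among finitely many given elements of a finitely presented quandle can be enumerated, and they can be decided if its word problem is solvable. So the conditions are necessary in all three parts. We prove that they are sufficient.

(1) Take $G=\Env(X)$ and $\deg e_x=1$. Then $G$ is finitely generated and recursively presented, and $I$ is finite. The words $w$ of degree zero with $w\cdot x_i=x_i$ can be enumerated. Hence the data are effective, and Proposition \ref{prop-effective} applies.

(2) Use the same data. Now $\eps$ is injective, so $\C_{G_1}(z)=H$ by Lemma \ref{lem-tree}. Since $I$ is finite and $G$ and $H$ are finitely generated, $G_1$ is finitely generated. We may therefore choose $G_2$ by (W). Malnormality gives $\C_{G_2}(z)=H$, and Lemma \ref{lem-sc} gives $\C_{G_3}(z)=H$. Thus $\eps$ identifies $G_3/H$ with the Dehn quandle $\dq(\{z,y\}^{G_3})$.

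(3) Here we use a different augmentation. Let $\eps(x)=(\sigma_x,1)\in\Aut(X)\times\Z$, where $\sigma_x(u)=u*x$. Let $G$ be the group generated by $\eps(X)$, and let $\deg$ be the second projection. Then $G$ is finitely generated and $I$ is finite. An automorphism of $X$ is trivial exactly when it fixes the generators of $X$. Hence $G$ has solvable word problem. Membership in $H_i$ and $K_i$ is decidable as well, and the data are effective.

It follows that $P$ has solvable word problem. We can decide whether $u\in P$ lies in an associated subgroup of $L$ as follows. Test whether $\pi(u)$ is a product of the corresponding free family in $F(a,b)$. If it is, lift this product to $P$ and compare the result with $u$. This also computes the isomorphism between the associated subgroups. Britton's lemma then solves the word problem in $L$ and the membership problem for each $K_i$.

Thus membership in each edge group of $G_1$ is decidable in both vertex groups, and the edge identifications are computable. Normal forms for graphs of groups solve the word problem in $G_1$ and the membership problem for $H$.

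Choose $G_2$ by (W), with solvable word problem. By Lemma \ref{lem-sc}, $G_3$ has solvable word problem and $G_1$ is undistorted in it. Given $u\in G_3$, a search of bounded length therefore decides whether $u\in G_1$, and if so writes $u$ in the generators of $G_1$. Hence membership in $H$ is decidable in $G_3$. This solves the word problem in $G_3/H$.
\end{proof}

\subsection{A universal quandle and undecidable properties}

\begin{theorem}\label{thm-universal}
There is a connected quandle $U$, with two generators and finitely many relations, whose finitely generated subquandles are, up to isomorphism, exactly the finitely generated recursively presented quandles. It is the knot quandle of a closed connected oriented surface smoothly embedded in the $4$-sphere.
\end{theorem}

\begin{proof}
List all finite quandle presentations as $X_1,X_2,\ldots$, and let $G$ be the free product of the groups $\Env(X_n)$. Lemma \ref{lem-graph} computes, uniformly in $n$, orbit representatives of $X_n$ and generators of their stabilisers. Collect all the resulting pairs $(z_i,H_i)$ and put $X=\bigsqcup_iG/H_i$. These data are effective, and $X$ contains every $X_n$. Let $U$ be given by Proposition \ref{prop-effective}. The first assertion follows from Theorem \ref{thm-main}(1).

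For the second, we use the usual construction of a ribbon surface from a Wirtinger presentation; see \cite{Kamada}. Start with an oriented trivial link of $2$-spheres, one for each generator of $U$. For each relation $w\cdot s=t$, attach an orientable $1$-handle joining the spheres $s$ and $t$ along an arc that reads $w$. The resulting surface is connected because the graph of the presentation is connected.

By van Kampen's theorem, the group of the surface is $\Env(U)$. The belt circle of a handle has a null-homotopic push-off, so the peripheral subgroup consists of the labels of closed paths in the graph. The knot quandle is the coset quandle of the knot group, the peripheral subgroup and a meridian \cite{Joyce,FR}. By Lemma \ref{lem-graph}, it is $U$.
\end{proof}

An isomorphism-invariant property of finitely presented quandles is a \emph{Markov property} if some finitely presented quandle $X_+$ has it, and some finitely presented quandle $X_-$ embeds in no finitely presented quandle having it.

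\begin{theorem}\label{thm-rabin}
For each Markov property, there is no algorithm deciding whether a finite presentation defines a quandle with that property.
\end{theorem}

\begin{proof}
Write $U=G_3/H$ as in \eqref{eq-chain}. Let $\Gamma$ be the free product of $G_3$ and a finitely presented group with unsolvable word problem. Rabin's construction \cite[\S3]{Miller} computes, from a word $w$ in the generators of $\Gamma$, a finitely presented group $\Gamma_w$ and a homomorphism $\Gamma\to\Gamma_w$. The group $\Gamma_w$ is trivial if $w=1$, and the homomorphism is injective otherwise.

Let $U_w$ be the coset quandle of $\Gamma_w^{\,z}$ defined by the images of $H$ and $z$. The relators $R_j$ let us rewrite the presentation of $\Gamma_w^{\,z}$, the element $t$ and the generators of $H$ in terms of $z$ and $y$. So Theorem \ref{thm-criterion}(1) computes a finite presentation of $U_w$ from $w$. By Lemma \ref{lem-sc}, $U_w$ is a point if $w=1$, and contains $U$ otherwise.

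Take the union of presentations of $U_w$ and $X_+$, and identify one generator of the first with one of the second. Call the resulting quandle $Y_w$. If $w=1$, then $Y_w\cong X_+$. Constant maps are quandle homomorphisms, so $Y_w$ always retracts onto $U_w$. Hence, if $w\ne1$, then $Y_w$ contains $U$ and therefore $X_-$. Thus $Y_w$ has the property if and only if $w=1$.
\end{proof}

\begin{example}
Finiteness is a Markov property. Next, let $X_-=\{p,q,r\}$, where $p*r=q$, $q*r=p$, and $u*v=u$ in all other cases. A homomorphism from $X_-$ to a conjugation quandle sends $p$ and $r$ to commuting elements, and so identifies $p$ with $q$. Consequently, it is undecidable whether a finitely presented quandle is free, whether it is a Dehn quandle, and whether it is isomorphic to any one given finitely presented Dehn quandle. The same example shows that the second condition in Theorem \ref{thm-main}(2) is not automatic.
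\end{example}

\section{Presentations with one relation}\label{sec-one}

In contrast with Section \ref{sec-higman}, quandles with one relation are well behaved. Let $X=\langle S\mid w\cdot s=t\rangle$ with $S$ finite. Since $s\cdot s=s$ and $t\cdot t=t$, we may assume that $w$ is reduced, does not end in $s^{\pm1}$, and does not begin with $t^{\pm1}$. We exclude the trivial relation $s=s$. The \emph{letters of the relation} are $s$, $t$ and the letters of $w$.

We need three facts about a one-relator group with cyclically reduced relator. A subset of the generators that omits a letter of the relator is free (Magnus; see \cite[Chapter IV, \S5]{LS}). It is decidable whether one given element is a power of another (McCool \cite{McCool}). Finitely generated subgroups are finitely presented (Jaikin-Zapirain and Linton \cite{JL}).

\begin{theorem}\label{thm-one}
For $X$ as above, the following hold.
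\begin{enumerate}[(1)]
\item If a non-empty set $T\subset S$ omits a letter of the relation, then $T$ freely generates a subquandle of $X$.
\item $X$ has solvable word problem.
\item Every finitely generated subquandle of $X$ is finitely presented.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G=\Env(X)$ has the single relator $wsw^{-1}t^{-1}$, which is cyclically reduced. By Lemma \ref{lem-graph}, the stabiliser of $u\in S$ is $\langle u\rangle$, unless $u=s=t$. In that case it is the abelian group $\langle s,w\rangle$.

(1) The free quandle on $T$ is $\dq(T^{F(T)})$, and $F(T)$ embeds in $G$. Hence the composite $\dq(T^{F(T)})\to X\to G$ is injective.

(2) By Lemma \ref{lem-graph}, it suffices to decide membership in the stabilisers. McCool's theorem does this for $\langle u\rangle$. If $s=t$, then the exponent sum of $s$ is a homomorphism $\chi:G\to\Z$. An element $g$ lies in $\langle s,w\rangle$ if and only if $gs^{-\chi(g)}$ is a power of $ws^{-\chi(w)}$. This is again decidable.

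(3) Let $Y\subseteq X$ be generated by a finite set $T$, and let $G'$ be the subgroup of $G$ generated by $\eps(T)$. Then $G'$ is finitely presented, and $Y=G'\cdot T$ is augmented over $G'$ with finitely many orbits. Its stabilisers are subgroups of finitely generated abelian groups. Theorem \ref{thm-criterion}(2) applies.
\end{proof}

\section{Presentations of Dehn quandles of surfaces}\label{sec-surfaces}

Let $S_g$ be a closed oriented surface of genus $g\ge3$, with mapping class group $\mcg_g$. The quandle $\dq_g^{ns}$ consists of the isotopy classes of non-separating simple closed curves. It is augmented over $\mcg_g$ by sending a curve $c$ to the Dehn twist $T_c$.

Let $c_1,\ldots,c_{2g}$ be a chain of curves, in which consecutive curves meet once and all other pairs are disjoint. Let $c_0$ be a boundary component of a regular neighbourhood of $c_1\cup c_2\cup c_3$. It meets $c_4$ once and misses the other curves. Write $a_i=T_{c_i}$. By a theorem of Humphries, the twists along such a system generate the mapping class group of a surface of genus at least two with at most one boundary component \cite[Chapter 4]{FM}. Put
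\begin{align*}
u_1&=(a_0a_2a_3a_4)^{10}, & v_1&=(a_0a_1a_2a_3a_4)^{6},\\
u_2&=(a_0a_2a_3a_4a_5a_6)^{12}, & v_2&=(a_0a_1a_2a_3a_4a_5a_6)^{9},\\
u_3&=(a_0a_3a_4\cdots a_{2g})^{4g-4}, & v_3&=a_1^{2g-2}.
\end{align*}
Matsumoto \cite{Matsumoto} (see also \cite{LP}) proved that $\mcg_g$ has the presentation with generators $a_0,\ldots,a_{2g}$, the commutation relations for disjoint curves, the braid relations for intersecting curves, and $u_k=v_k$ for $k=1,2,3$.

\begin{theorem}\label{thm-surface}
For $g\ge3$, the quandle $\dq_g^{ns}$ has the presentation with generators $a_0,\ldots,a_{2g}$, where $a_i$ stands for $c_i$, and the following relations:
\begin{enumerate}[(1)]
\item $a_i*a_j=a_i$ if $c_i$ and $c_j$ are disjoint, and $a_i*a_j*a_i=a_j$ if they meet once;
\item $u_1\cdot a_1=a_1$ and $u_1\cdot a_5=v_1\cdot a_5$;
\item $u_2\cdot a_1=a_1$ and, if $g\ge4$, $u_2\cdot a_7=v_2\cdot a_7$;
\item $u_3\cdot a_2=v_3\cdot a_2$.
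\end{enumerate}
\end{theorem}

We first find convenient generators for the stabiliser of a curve. Put $\delta=a_1a_2\cdots a_6$.

\begin{lemma}\label{lem-stab}
The stabiliser of $c_1$ in $\mcg_g$ is generated by
$$a_0,\ a_1,\ a_3,\ a_4,\ \ldots,\ a_{2g},\quad (a_1a_2)^3\quad\text{and}\quad\delta^2a_0\delta^{-2}.$$
\end{lemma}

\begin{proof}
In the braid group on $a_1,\ldots,a_6$, we have $\delta a_i\delta^{-1}=a_{i+1}$ for $1\le i\le5$, and $\delta^2a_6\delta^{-2}=a_1$. Hence $\delta^2(c_0)$ is disjoint from $c_1$, and is a boundary component of a neighbourhood of $c_3\cup c_4\cup c_5$. So the group $\Lambda$ generated by the listed elements fixes $c_1$.

A regular neighbourhood $\Sigma$ of $c_3\cup\cdots\cup c_{2g}$ has genus $g-1$ and one boundary component. The curves $\delta^2(c_0),c_3,\ldots,c_{2g}$ form a Humphries system in it. Thus $\Lambda$ contains the mapping class group $\mcg(\Sigma)$.

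Cut $S_g$ along $c_1$ to obtain a surface $N$ with boundary curves $d_1,d_2$. Number them so that $c_0,c_3,d_1$ bound a pair of pants. The element $(a_1a_2)^3$ reverses the orientation of $c_1$, so it suffices to show that $\Lambda$ contains the image of $\mcg(N)$. Cap $d_1$ by a disc with a marked point $p$, and call the result $\bar N$. The kernel of $\mcg(N)\to\mcg(\bar N,p)$ is generated by $T_{d_1}$, which maps to $a_1\in\Lambda$. The Birman exact sequence \cite[\S4.2]{FM} gives
$$\mcg(\bar N,p)=\pi_1(\bar N,p)\rtimes\mcg(\Sigma).$$
Here $a_0a_3^{-1}$ pushes $p$ along the core $\gamma$ of the annulus between $c_0$ and $c_3$. It remains to show that the $\mcg(\Sigma)$-orbit of $\gamma$ generates $\pi_1(\bar N,p)$.

The curve $c_0$ meets the pair of pants $N\setminus\Sigma$ in one arc. This arc separates $d_1$ from $d_2$, because the homology class of $c_0$ does not lie in $H_1(\Sigma)$. So there is an arc $\alpha$ from $p$ to $d_2$ that misses $\Sigma$ and crosses $c_0$ once. We can take $\gamma$ to meet $\alpha$ only at $p$. Cutting $\bar N$ along $\alpha$ gives a copy of $\Sigma$ in which $\gamma$ is a non-separating simple loop based on the boundary. Up to inversion, $\mcg(\Sigma)$ acts transitively on such loops, and they generate the fundamental group.
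\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-surface}]
Let $Y$ be the quandle with the stated presentation. By \cite[\S2.4]{DRS}, the Dehn quandle of a spherical Artin group with labels $2$ and $3$ is presented by the relations in (1). This has the following consequence.
\begin{itemize}
\item[$(\dagger)$] Suppose that $a_i$, $a_j$ and the letters of a word $w$ lie in a subdiagram of spherical type, and that $wa_iw^{-1}=a_j$ in its Artin group. Then $w\cdot a_i=a_j$ in $Y$.
\end{itemize}
The letters of $u_1,v_1,u_2,v_2,u_3,v_3$ span diagrams of types $A_4$, $A_5$, $E_6$, $E_7$, $D_{2g-1}$ and $A_1$, respectively. Each of these words is a central power of a Coxeter element in the corresponding Artin group \cite{BS}. In particular, $v_1$ and $v_2$ fix $c_1$. Since $u_k=v_k$ in $\mcg_g$, all the stated relations hold in $\dq_g^{ns}$. We obtain a surjection $Y\to\dq_g^{ns}$.

By $(\dagger)$, each of the six words fixes its own letters in $Y$. By (1), it also fixes every generator whose curve is disjoint from the curves of all those letters. Hence $u_1$ and $v_1$ agree on all generators except possibly $a_1$ and $a_5$. Likewise, $u_2$ and $v_2$ agree except possibly on $a_1$ and $a_7$, and $u_3$ and $v_3$ agree except possibly on $a_2$. These remaining cases are exactly the relations (2), (3) and (4). Therefore $u_k$ and $v_k$ induce the same automorphism of $Y$ for each $k$.

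The commutation and braid relations hold in $\Env(Y)$ by (1). By Matsumoto's presentation, the action of the free group on $Y$ thus factors through $\mcg_g$. This action is transitive, again by (1), and the map $Y\to\dq_g^{ns}$ is equivariant.

It remains to check that the elements in Lemma \ref{lem-stab} fix $a_1\in Y$. For $a_i$ with $i\ne2$, this follows from (1) and idempotency. For $(a_1a_2)^3$, it follows from $(\dagger)$. Finally, $(\dagger)$ gives $\delta^2\cdot a_6=a_1$, so
$$\delta^2a_0\delta^{-2}\cdot a_1=\delta^2a_0\cdot a_6=\delta^2\cdot a_6=a_1.$$
Hence $a_1\in Y$ and $c_1\in\dq_g^{ns}$ have the same stabiliser, and $Y\to\dq_g^{ns}$ is an isomorphism.
\end{proof}

\begin{remark}
The number of generators is minimal, since $\mcg_g$ is not generated by fewer than $2g+1$ Dehn twists \cite[Chapter 6]{FM}. The construction in the proof of Theorem \ref{thm-universal} turns the presentation into a ribbon surface in the $4$-sphere whose knot quandle is $\dq_g^{ns}$. This is a counterpart of the identification of $\dq_1^{ns}$ with the quandle of the trefoil \cite{NP}. For $g\ge3$, no classical knot, knotted sphere or knotted torus can be used instead. Their peripheral subgroups are abelian, whereas the stabiliser of a curve is not.
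\end{remark}

\end{document}
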